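\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\mathfrak{a}}
\newcommand{\Gb}{\mathfrak{b}}
\newcommand{\Gd}{\mathfrak{d}}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Gh}{\mathfrak{h}}
\newcommand{\Gj}{\mathfrak{j}}
\newcommand{\Gk}{\mathfrak{k}}
\newcommand{\Gl}{\mathfrak{l}}
\newcommand{\Gr}{\mathfrak{r}}
\newcommand{\Gs}{\mathfrak{s}}
\newcommand{\Gw}{\mathfrak{w}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
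\newcommand{\CV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Kac algebras from unimodular Lie bialgebras]
{Kac algebras arising from unimodular Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the simply connected Poisson--Lie group dual to a real Lie
bialgebra $(\Gh,\delta)$, and suppose that $\Gh$ or $\Gh^*$ is completely
solvable (for instance, nilpotent). We prove that $G$ has a strict
quantization by Kac algebras with tracial Haar weights if and only if
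$\Gh$ is unimodular and $[\ ,\ ]\circ\delta=0$. The same criterion holds,
with no solvability assumption, whenever the Drinfeld double has a
Lagrangian ideal. The quantum groups are obtained from the twisted
$C^*$--algebra of a double Lie groupoid, by removing two tensor factors
of compact operators.
\end{abstract}
\maketitle

{\sc Introduction.}
Every Poisson--Lie group has a formal quantization \cite{EK}. At the level
of operator algebras much less is known. In \cite{K1}, Kahng considered
one Lie bialgebra structure on the Heisenberg Lie algebra, and deformed
the dual Poisson--Lie group into a quantum group whose Haar weight is a
trace. The treatment of this weight was completed in \cite{K2}. Other
structures of Heisenberg type are quantized in \cite{SZ}, \cite{K3},
\cite{K4}.

Two general methods are available. The first is the cocycle bicrossed
product \cite{BS}, \cite{VV}, which accounts for Kahng's examples; see
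\cite{EY} for the classical limit of bicrossed products. It requires the
Lie bialgebra to be an extension of a special kind. The second is
twisting by a dual cocycle \cite{R2}, \cite{EV}, \cite{DC}, for which
large families of examples have been found in \cite{BGNT1},
\cite{BGNT2}, \cite{BGNT3}. Applied to a group, it is a method for
triangular structures.

Here we ask exactly which Lie bialgebras $(\Gh,\delta)$ have a
quantization with tracial Haar weight. There is a simple necessary
condition: $\Gh$ must be unimodular and $[\ ,\ ]\circ\delta$ must vanish.
We show that it is sufficient whenever $\Gh$ or $\Gh^*$ is completely
solvable. This settles the question for all cobrackets on all nilpotent
Lie algebras, of any step. More generally, the condition is sufficient
whenever the double has a Lagrangian ideal. We assume neither an
extension structure nor an $r$--matrix. We do not know whether the
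condition is sufficient for every Lie bialgebra (see Example \ref{open}).

Our model is the theory of finite dimensional group-theoretical Hopf
algebras \cite{Os}, \cite{Na}. These are built from a finite group $L=KB$
with a 3--cocycle trivialized on $K$ and on $B$, such that the resulting
2--cocycle on $K\cap B$ is nondegenerate. A Lagrangian ideal presents the
double as a $T^*$--extension in the sense of Bordemann \cite{Bo}, and so
gives the same data for Lie algebras. We integrate them to a central
extension of a double Lie groupoid, by a construction of Wess--Zumino
type. Finite double groupoids give weak Hopf algebras \cite{AN}, and
double Lie groupoids give Poisson groupoids \cite{Ma}. In our situation,
nondegeneracy makes the base algebra a type I factor. It can then be split
off, and a quantum group remains.

Section 1 contains the statement and the Lie algebraic part of the proof.
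In section 2 we construct the double groupoid and recover $G$ from it.
We then obtain the deformed algebras (section 3), the comultiplication
(section 4), and the Haar weights (section 5). In section 6 we compute
the classical limit of the multiplicative unitary operators and discuss
examples.

\section{The Lie bialgebras. Statement of the result}

Let $(\Gh,\delta)$ be a finite dimensional real Lie bialgebra. Let
$\Gg=\Gh^*$, and let $\Gd=\Gh\oplus\Gg$ be the double, with its invariant
form $\langle\ ,\ \rangle$. The corresponding connected, simply connected
groups are $H$, $G$, $D$. The group $G$ carries the multiplicative Poisson
bracket whose linearization at $e$ is the bracket of $\Gh$. An ideal
$\Ga\subseteq\Gd$ is {\em Lagrangian\/} if $\Ga=\Ga^\perp$. A Lie algebra
is {\em completely solvable\/} if it is solvable and every $\ad x$ has
only real eigenvalues.

Haar measures are left Haar measures. We write $m_G=\det\Ad$, so that
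$d(g^{-1})=m_G(g)\,dg$, and similarly for other groups. Locally compact
quantum groups are meant in the sense of \cite{KV}.

\begin{defn}\label{quant}
A {\em tracial quantization\/} of $G$ consists of the following data.
First, locally compact quantum groups $(M_\hbar,\Delta_\hbar)$,
$0<\hbar\le1$, whose left Haar weights $\varphi_\hbar$ and right Haar
weights are traces. Let $A_\hbar$ be their reduced $C^*$--algebras, and
let $A_0=C_0(G)$. Second, a ${}^*$--algebra $\CS$ of families
$a=(a_\hbar)_{0\le\hbar\le1}$, $a_\hbar\in A_\hbar$, such that for
$a,a',c,c'\in\CS$:
\begin{itemize}
\item[(Q1)] The function $\hbar\mapsto\|a_\hbar\|$ is continuous. The
values of $\CS$ at $\hbar$ are dense in $A_\hbar$, and its values at $0$
form $C_c^\infty(G)$.
\item[(Q2)] The family $(2\pi i/\hbar)[a_\hbar,a'_\hbar]$, given the value
$\{a_0,a'_0\}$ at $0$, belongs to $\CS$.
\item[(Q3)] $\varphi_\hbar(a_\hbar^*a_\hbar)$ is finite, and tends to
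$\int_G|a_0|^2\,dg$ as $\hbar\to0$.
\item[(Q4)] As $\hbar\to0$, the number
$(\varphi_\hbar\otimes\varphi_\hbar)\bigl((c_\hbar\otimes c'_\hbar)^*
\Delta_\hbar(a_\hbar)(a'_\hbar\otimes1)\bigr)$ tends to
$$
\iint\overline{c_0(g)c'_0(g')}\,a_0(gg')\,a'_0(g)\,dg\,dg'.
$$
\end{itemize}
\end{defn}

Quantum groups with tracial Haar weights are Kac algebras. By (Q1) and
(Q2), any ${}^*$--linear lifting $C_c^\infty(G)\to\CS$ satisfies the
continuity, product and commutator conditions for a strict quantization
\cite{R3}, \cite{La}. Condition (Q3) gives the convergence of the spaces
$L^2(M_\hbar,\varphi_\hbar)$ to $L^2(G)$. Condition (Q4) says that the
multiplicative unitary operators converge weakly, hence strongly, to that
of $G$. We do not require the deformed products to be defined on one fixed
space of functions, as they are in \cite{R1} and \cite{K1}; but see
Example \ref{split}.

\begin{theorem}\label{main}
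Suppose that $\Gh$ is completely solvable, or that $\Gg$ is completely
solvable, or that $\Gd$ has a Lagrangian ideal. Then the following are
equivalent:
\begin{itemize}
\item[(a)] $G$ has a tracial quantization.
\item[(b)] The Haar measure of $G$ is invariant under all Hamiltonian
vector fields.
\item[(c)] $\Gh$ is unimodular and $[\ ,\ ]\circ\delta=0$.
\end{itemize}
\end{theorem}

We call the Lie bialgebra {\em unimodular\/} if (c) holds. Let
$\chi=\tr\ad_\Gg\in\Gg^*=\Gh$.

\begin{lem}\label{chi}
If $\Gh$ is unimodular, then $[\ ,\ ](\delta x)=[\chi,x]$ for $x\in\Gh$.
\end{lem}

\begin{proof}
Write $[e_i,e_j]=c_{ij}^ke_k$ and $\delta e_k=f_k^{ij}e_i\otimes e_j$.
The cocycle identity is
$$
c_{ab}^kf_k^{ij}=c_{ak}^if_b^{kj}+c_{ak}^jf_b^{ik}
-c_{bk}^if_a^{kj}-c_{bk}^jf_a^{ik}.
$$
Contract $j$ with $b$. The left side cancels the second term on the right,
and the last term vanishes by unimodularity. Since $\chi^k=f_b^{kb}$,
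what remains is the assertion.
\end{proof}

The next two implications hold for every Lie bialgebra. They express the
familiar relation between traces and unimodular Poisson structures
\cite{We}.

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)}]
For $a,a',c\in\CS$, the trace property gives
$\varphi_\hbar([a,a']c)=\varphi_\hbar(a[a',c])$. Divide by $\hbar$ and use
(Q2) and the polarized form of (Q3). We get $\int\{a'_0,a_0c_0\}\,dg=0$,
which is (b).

Assume (b). The Hamiltonian vector field of $f$ vanishes at $e$, and its
divergence there is $\pm\tr\ad_\Gh(df_e)$. So $\Gh$ is unimodular. Since
inversion is anti-Poisson, the right Haar measure is invariant too. Hence
$m_G$ is a Casimir function, and its differential $\chi$ at $e$ is central
in $\Gh$. Lemma \ref{chi} gives (c).
\end{proof}

{\em From now on we assume\/} (c). Then $\chi$ is central in $\Gh$ and
vanishes on $[\Gg,\Gg]$, so it is central in $\Gd$. Thus
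$\langle\chi,\cdot\rangle$ integrates to a character $e^\chi$ of $D$,
which is $1$ on $H$ and $m_G$ on $G$.

\begin{lem}\label{complete}
The map $H\times G\to D$ is onto, and so is the corresponding map for the
simply connected complex groups. Moreover, $\langle\chi,x\rangle=0$
whenever $\ad_\Gd x$ is nilpotent.
\end{lem}

\begin{proof}
For $x\in D$, let $f(x)$ be the determinant of the pairing
$\langle\Ad_x\,\cdot\,,\,\cdot\,\rangle$ on $\Gg\times\Gh$, in dual bases.
Since $\Gh$ is unimodular, $f(hg)=m_G(g)$. So $f=e^\chi$ near $e$, and
everywhere by analyticity. In particular $\Gh+\Ad_x\Gg=\Gd$ for all $x$.
All double cosets $HxG$ are therefore open, and there is only one. The
complex case is identical. If $\ad x$ is nilpotent, then
$f(\exp tx)=e^{t\langle\chi,x\rangle}$ is a polynomial in $t$, which gives
the last statement.
\end{proof}

\begin{prop}\label{ideal}
If $\Gh$ or $\Gg$ is completely solvable, then $\Gd$ has a Lagrangian
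ideal.
\end{prop}

\begin{proof}
We use only the factorization $D_\C=H_\C G_\C=G_\C H_\C$, so by symmetry
we may suppose that $\Gh$ is completely solvable. Let $I$ be a maximal
isotropic ideal, and let $N=I^\perp/I$. This $\Gd$--module has no nonzero
isotropic submodule. So every submodule is nondegenerate, $N$ is
semisimple, and the image $\Gr$ of $\Gd$ in $\operatorname{End}N$ is
reductive. The image $U$ of $\Gg\cap I^\perp$ in $N$ is Lagrangian and
$\Gg$--stable.

We claim that $U$ is stable under $[\Gr,\Gr]$. Let $u\in\bigwedge N_\C$
span the top exterior power of $U$. By Chevalley's theorem on tensor
products, the module generated by $u$ is semisimple. Let $N'$ be a simple
quotient of it, and let $u'$ be the image of $u$. By Lie's theorem, $\Gh$
has a common eigenvector $w\in(N')^*$. The function $f(x)=w(xu')$ on $D_\C$
is not identically zero, and $f(hg)$ is a nonzero multiple of $f(e)$.
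So $f$ has no zeros. If $\nu\in\Gd_\C$ acts nilpotently on $N_\C$, then
$t\mapsto f(x\exp(t\nu)y)$ is a polynomial without zeros, hence constant.
Thus $w(x\nu yu')=0$ for all $x,y\in D_\C$, and $\nu$ annihilates $N'$.
Since $[\Gr,\Gr]_\C$ is spanned by nilpotent operators, it annihilates
$u$. This proves the claim.

The Lagrangian subspaces of $N$ stable under the ideal $\Gg+[\Gd,\Gd]$
thus form a nonempty, compact, $D$--invariant set. As $\Gd/\Gh\cong\Gh^*$,
the elements of $\Gh$ act on $N$ with real eigenvalues. For such a
one-parameter group, every orbit in a Grassmannian converges to a fixed
point. Applying this successively along a full flag of ideals of $\Gh$,
we find an $H$--fixed point in our set. It is an isotropic
$\Gd$--submodule, so it is zero. Hence $N=0$.
\end{proof}

It remains to construct a tracial quantization from (c) and a Lagrangian
ideal $\Ga$, which we now fix.

\section{The double groupoid and its Poisson geometry}

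The ideal $\Ga$ is abelian, since
$\langle[\Ga,\Ga],\Gd\rangle=\langle\Ga,[\Ga,\Gd]\rangle=0$. Let
$\Gl=\Gd/\Ga$. A Lagrangian complement to $\Ga$ identifies $\Gd$ with
$\Gl\oplus\Gl^*$, with the natural pairing and the bracket
\begin{equation}\label{bracket}
[x+\alpha,y+\beta]=[x,y]+\ad_x^*\beta-\ad_y^*\alpha+\Omega(x,y,\cdot),
\end{equation}
where $\Omega$ is a 3--cocycle on $\Gl$. Let $\Gk$ and $\Gb$ be the images
of $\Gh$ and $\Gg$ in $\Gl$. Since $\Gh$ and $\Gg$ are Lagrangian, there
are 2--forms $\psi_K$ on $\Gk$ and $\psi_B$ on $\Gb$ with
\begin{align*}
\Gh&=\{x+\alpha:x\in\Gk,\ \alpha|_\Gk=\psi_K(x,\cdot)\},\\
\Gg&=\{x+\alpha:x\in\Gb,\ \alpha|_\Gb=\psi_B(x,\cdot)\}.
\end{align*}
That these are subalgebras means that $d\psi_K=-\Omega|_\Gk$ and
$d\psi_B=-\Omega|_\Gb$. So $\psi=\psi_B-\psi_K$ is a 2--cocycle on
$\Gs=\Gk\cap\Gb$. It is nondegenerate, because an element of its kernel
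lifts to $\Gh\cap\Gg=0$. Put $\dim\Gs=2n$.

Let $K,B,L$ be the simply connected groups, and regard
$\psi_K,\psi_B,\Omega$ as left invariant forms. The homomorphisms
$K\to L\leftarrow B$ need not be injective, but we omit them from the
notation. By Lemma \ref{complete}, $L=KB$. Let $S=K\times_LB$. It is the
stabilizer of $e$ for a transitive action of $K\times B$ on $L$. As
$\pi_1(L)=\pi_2(L)=0$, it is connected and simply connected. Its Lie
algebra is $\Gs$.

By Lemma \ref{complete}, $e^\chi$ descends to a character of $L$, trivial
on $K$. Since $\Gh\cap\Ga=(\Gl/\Gk)^*$, we have
$\tr\ad_\Gh=2\tr\ad_\Gk-\tr\ad_\Gl$, and similarly for $\Gg$. Therefore
\begin{equation}\label{modular}
m_K=m_L^{1/2},\qquad m_B=(e^\chi m_L)^{1/2},\qquad m_S=m_Km_B/m_L=1.
\end{equation}

Give $S$ the Haar measure $|\psi^n/n!|$, and $\Gs^*$ the dual Lebesgue
measure. Let $\hat S$ be the central extension of $S$ by $\R$ defined by
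$\psi$. It determines an affine coadjoint action of $S$ on $\Gs^*$.
The following lemma belongs to the theory of square integrable
representations \cite{MW}, \cite{An}. We include a proof, since the exact
constant is needed.

\begin{lem}\label{core}
\begin{enumerate}
\item The action of $S$ on $\Gs^*$ is simply transitive, and its orbit
maps preserve measure. The group $S$ is solvable.
\item For $\hbar>0$, every unitary representation of $\hat S$ with central
character $e^{2\pi it/\hbar}$ is a multiple of one irreducible
representation $(\pi,\CH)$, and
\begin{equation}\label{orth}
\int_S|\langle\pi(\sigma)\xi,\xi'\rangle|^2\,d\sigma
=\hbar^n\|\xi\|^2\|\xi'\|^2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Pfaffian of $\psi+\mu([\ ,\ ])$ is a polynomial in $\mu\in\Gs^*$,
invariant because $S$ is unimodular. It is constant on the open orbit of
$0$, hence everywhere. So all orbits are open, and the orbit maps have
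Jacobian $1$. There is then a single orbit, and the covering $S\to\Gs^*$
is a diffeomorphism. The same argument shows that the simply connected
complex group of $\Gs_\C$ is contractible. It therefore has no Levi factor.

(2) Rescale $\psi$ so that $\hbar=1$, and use induction on $n$. Let $\Gj$
be a minimal nonzero ideal, which is abelian, with group $J$. By the
cocycle identity, $\psi|_\Gj$ is invariant, and the $\psi$--orthogonal
$\Gs_1$ of $\Gj$ is a subalgebra. So $\psi|_\Gj$ is nondegenerate or zero.

In the first case $S=J\rtimes S_1$, where $S_1$ acts symplectically on $J$
and so is unimodular. The Schr\"odinger representation of $\hat J$ extends
by the metaplectic representation of the simply connected group $S_1$.
Our representations are the tensor products of this extension with those
of $\hat S_1$. Formula \eqref{orth} follows from the orthogonality
relations for the Schr\"odinger representation and for $\hat S_1$.

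In the second case $S$ acts transitively on $\Gj^*$, by (1). The stabilizer
$S_1$ of $0$ is connected and simply connected, with Lie algebra $\Gs_1$.
The symplectic group $S_1/J$ is unimodular, as $\Gs/\Gs_1\cong\Gj^*$.
By Mackey's theorem, our representations are those induced from the
representations for $S_1/J$, so $\pi$ is unique. Realize it on sections
over $\Gj^*$. By Plancherel's theorem on $J$, the left side of
\eqref{orth} is
$$
\int_{\Gj^*}\int_{J\backslash S}
\bigl|\bigl\langle(\pi(\sigma)\xi)(x),\xi'(x)\bigr\rangle\bigr|^2
\,d\dot\sigma\,dx.
$$
The $\dot\sigma$ with $\sigma^{-1}x=x'$ form a coset of $S_1/J$, and by
induction they contribute $\|\xi(x')\|^2\|\xi'(x)\|^2\,dx'$. No constant
appears, since the Liouville measure of $\Gs$ is the product of that of
$\Gs_1/\Gj$ with dual measures on $\Gj$ and $\Gj^*$.
\end{proof}

Since $S$ is contractible, $K\times B\to L$ is a homotopy equivalence.
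Simply connected Lie groups have $H_1=H_2=0$, and $\Omega$ is exact on $K$
and on $B$. By the K\"unneth formula, {\em $\Omega$ is exact on $L$}.

\begin{defn}
A {\em square\/} is a quadruple $q=(b,k,k',b')\in B\times K\times K\times B$
such that $kb'=bk'$ in $L$. Its entries are called the top, the left side,
the right side, and the bottom. Let $Q$ be the manifold of squares.
The vertical and horizontal products are
\begin{align*}
(b,k,k',b')\circ(b',l,l',b'')&=(b,kl,k'l',b''),\\
(b_1,k,k',b_1')\bullet(b_2,k',k'',b_2')&=(b_1b_2,k,k'',b_1'b_2').
\end{align*}
\end{defn}

This is a double Lie groupoid. Two adjacent edges can be prescribed
arbitrarily, and the squares having these edges form a principal
homogeneous space under $S$.

A {\em filling\/} $F$ of $q$ consists of paths
$\gamma_b,\gamma_k,\gamma_{k'},\gamma_{b'}$ from $e$ to the four entries,
in $B$ or $K$, and a smooth 2--chain $\Sigma$ in $L$ with
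$\partial\Sigma=\gamma_k+k\gamma_{b'}-b\gamma_{k'}-\gamma_b$. Given a
second filling $\tilde F$, choose a 2--chain $C_k$ in $K$ with
$\partial C_k=\tilde\gamma_k-\gamma_k$, and likewise for the other edges.
Then choose a 3--chain $Z$ in $L$ with
$\partial Z=\tilde\Sigma-\Sigma-C_k-kC_{b'}+bC_{k'}+C_b$, and put
\begin{equation}\label{diff}
d(\tilde F,F)=\int_Z\Omega-\int_{C_k}\psi_K-\int_{C_{b'}}\psi_B
+\int_{C_{k'}}\psi_K+\int_{C_b}\psi_B.
\end{equation}
This does not depend on $Z$, since $\Omega$ is exact. It does not depend on
$C_k$: adding $\partial N$ changes it by $-\int_N(\Omega+d\psi_K)=0$.
The same holds for the other edges. Clearly $d$ is additive.

Let $\CL$ be the set of pairs $(F,t)$, $t\in\R$, modulo
$(\tilde F,t)\sim(F,t+d(\tilde F,F))$. It is a principal $\R$--bundle over
$Q$. Local smooth families of fillings give charts; the transition
functions are smooth, since the chains in \eqref{diff} can be chosen to
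vary smoothly. To compose two elements, represent them with the same path
on the common edge, concatenate the other paths, and add the translated
2--chains and the real numbers. In \eqref{diff} the terms of the common
edge cancel, so this is well defined. Associativity and the interchange
law hold already for chains. Thus $\CL$ is a double Lie groupoid, and a
central extension of $Q$ by $\R$ for both products. We write $1_b$ for the
vertical units and $\iota$ for horizontal inversion.

The elements of $\CL$ over the squares $(\sigma,\sigma,e,e)$, $\sigma\in S$,
form a group, with product $(c\bullet1_{\sigma'})\circ c'$. A path in $S$
from $e$ gives a filling with $\Sigma=0$. By \eqref{diff}, a loop bounding
$C$ gives the central element $\int_C\psi$. So this group is $\hat S$.
By the interchange law,
\begin{equation}\label{bisect}
b\mapsto c\bullet1_b\qquad\text{and}\qquad b\mapsto1_b\bullet\iota(c)
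\qquad(c\in\hat S)
\end{equation}
define two commuting homomorphisms from $\hat S$ into the bisections of
$(\CL,\circ)$. They cover $b\mapsto\sigma b$ and $b\mapsto b\sigma^{-1}$.
The second one reverses the sign of the center.

Let $\mathsf A\to B$ be the Lie algebroid of $(\CL,\circ)$, formed from
curves of squares with fixed top. Let $\z$ be its central section. Then
$$
\mathsf A_b/\R\z=\{(x,x')\in\Gk\times\Gk:x'-\Ad_b^{-1}x\in\Gb\},
$$
and the anchor $\rho$ is $x'-\Ad_b^{-1}x$ in the left trivialization of
$TB$. Put
$$
Y=\{\eta\in\mathsf A^*:\eta(\z)=1\}.
$$
This is a Poisson manifold. If $\ell_V(\eta)=\eta(V)$ and
$f\in C^\infty(B)$, then $\{\ell_V,\ell_W\}=\ell_{[V,W]}$ and
$\{\ell_V,f\}=\rho(V)f$.

Elements of $\mathsf A_b$ can be described by paths. Let $\gamma$ be a path
from $e$ to $b$. Take a curve of squares $(b,k_\tau,k'_\tau,b'_\tau)$
starting at $1_b$, and paths $\gamma_\tau$ from $e$ to $b'_\tau$ with
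$\gamma_0=\gamma$. The surface $\Gamma(\tau,t)=k_\tau\gamma_\tau(t)$ gives
fillings of these squares. We denote the resulting tangent vector by
$[\gamma,v]$, where $v=\Gamma^{-1}\partial_\tau\Gamma|_{\tau=0}$.
Here $v$ is any path in $\Gl$ from $x$ to $x'$ with
$v(t)\equiv\Ad_{\gamma(t)}^{-1}x$ modulo $\Gb$. The horizontal product
induces a linear product $\bullet$ on composable pairs in $\mathsf A$,
which is concatenation of such pairs.

Suppose that $(\gamma,v)$ depends on a parameter $s$, with $b,x,x'$ fixed.
Put $y=\gamma^{-1}\partial_t\gamma$ and $p=\gamma^{-1}\partial_s\gamma$.
Their $\tau$--derivatives are $\partial_tv+[y,v]$ and $\partial_sv+[p,v]$,
which lie in $\Gb$. So \eqref{diff} gives
\begin{equation}\label{var}
\begin{split}
\frac{d}{ds}[\gamma,v]=\int_0^1\Bigl(\Omega(p,v,y)
&+\psi_B(y,\partial_sv+[p,v])\\
&-\psi_B(p,\partial_tv+[y,v])\Bigr)dt\cdot\z.
\end{split}
\end{equation}

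For $x\in\Gs$, the generators of the bisections \eqref{bisect} are
$x^L=[e,(1-t)x]\bullet0_b$ and $x^R=0_b\bullet[e,tx]$. By \eqref{var},
$x^R\bullet x^L=0$. Conjugation by the bisections is a Hamiltonian action
of $S\times S$ on $Y$. Its moment map $\mu=(\mu_L,\mu_R):Y\to\Gs^*\times\Gs^*$
is evaluation on $x^L$ and $x^R$. It is equivariant for the affine actions
defined by $\psi$ and $-\psi$. By Lemma \ref{core}, the action is free and
each orbit meets $Y^0=\mu^{-1}(0)$ transversally in exactly one point.

Finally, let $\CM\subseteq Y^3$ consist of the triples
$(\eta_1,\eta_2,\eta)$ over $(b_1,b_2,b_1b_2)$ such that
$\eta(V_1\bullet V_2)=\eta_1(V_1)+\eta_2(V_2)$ for all composable
$V_1,V_2$.

\begin{prop}\label{classical}
There is a diffeomorphism $j:G\to Y^0$ with the following properties.
\begin{enumerate}
\item Let $(s,s',s'')\in S^3$ act on the factors of $Y^3$ by $(s,s')$,
$(s',s'')$, $(s,s'')$. Then $\CM$ is the union of the orbits of the triples
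$\bigl(j(g),j(g'),j(gg')\bigr)$.
\item The $(S\times S)$--invariant map $\pr:Y\to G$ with
$\pr\circ j=\id$ is a Poisson map.
\end{enumerate}
\end{prop}

\begin{proof}
Take a path $g(t)$ from $e$ to $g$ in $G$, with image $\gamma$ in $B$.
Write $g^{-1}\partial_tg=y+\alpha$, and define
$$
j(g)(\z)=1,\qquad j(g)\bigl([\gamma,v]\bigr)=\int_0^1\alpha(v)\,dt.
$$
To see that this is well defined, vary the path and $v$ with fixed ends,
and write $g^{-1}\partial_sg=p+\beta$. The Maurer--Cartan equation and
\eqref{bracket} give
$\partial_s\alpha=\partial_t\beta-\ad_p^*\alpha+\ad_y^*\beta
-\Omega(p,y,\cdot)$. After an integration by parts,
$$
\frac d{ds}\int_0^1\alpha(v)\,dt=\int_0^1\Bigl(\Omega(p,v,y)
+\alpha(\partial_sv+[p,v])-\beta(\partial_tv+[y,v])\Bigr)dt.
$$
This agrees with \eqref{var}, because $\alpha|_\Gb=\psi_B(y,\cdot)$ and
$\beta|_\Gb=\psi_B(p,\cdot)$. As $G$ is simply connected, $j$ is well
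defined, and plainly $j(G)\subseteq Y^0$.

The kernel of $G\to B$ is the vector group $\exp\Gb^\perp$, where
$\Gb^\perp\subseteq\Gl^*$. For $V$ over $(x,x')$ we have
\begin{equation}\label{transl}
j(g\exp\alpha)(V)=j(g)(V)+\alpha(x'),\qquad\alpha\in\Gb^\perp.
\end{equation}
Since $x'$ identifies $\mathsf A_b/(\R\z+\Gs^L+\Gs^R)$ with
$\Gk/\Gs=\Gl/\Gb$, the map $j$ is an isomorphism of principal
$\Gb^\perp$--bundles over $B$.

(1) Concatenation of paths shows that $(j(g),j(g'),j(gg'))\in\CM$.
The interchange law shows that $\CM$ is $S^3$--invariant. On $\CM$ we have
$\mu_R(\eta_1)+\mu_L(\eta_2)=0$. So every triple can be moved until
$\eta_1,\eta_2\in Y^0$, and these two entries determine the third.

(2) The invariant functions on $Y$ form a Poisson algebra, so $G$ has a
unique Poisson bracket making $\pr$ a Poisson map. The graph of $\bullet$
is a Lie subgroupoid of $(\CL,\circ)^3$, and $\CM$ is cut out by the
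sections of its Lie algebroid. Hence $\CM$ is coisotropic in
$Y\times Y\times\overline Y$ (compare \cite{Ma}). By (1), its image in
$G\times G\times\overline G$ is the graph of the multiplication, which is
then coisotropic too. So the induced bracket is multiplicative. We need
only compute its linearization.

For $b=\exp z$ near $e$, put $\gamma_b(t)=\exp tz$. The surfaces
$k_\tau\gamma_{b'_\tau}(t)$ define a left invariant connection on $\CL$
along the fibers of the top map. This lifts a section $V=(x,x')$ of
$\mathsf A/\R\z$ to a section $\hat V=[\gamma_b,v]$. Computing the
holonomy around a small disc by \eqref{diff}, with $Z$ the product of the
disc and $[0,1]$, we find
$[\hat V_1,\hat V_2]=[V_1,V_2]^\wedge+\Phi(V_1,V_2)\z$, where
$$
\Phi(V_1,V_2)(\exp z)=\int_0^1\Omega(v_1,v_2,z)\,dt
-\psi_K(x_1,x_2)+\psi_K(x_1',x_2').
$$

Given $X=x+\alpha\in\Gh$, choose a section
$V(\exp z)=\bigl(x,x+c(z)+O(z^2)\bigr)$, with $c:\Gb\to\Gk$ linear.
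Its anchor is $c(z)+[z,x]+O(z^2)$. Put
$$
F_X=\ell_{\hat V}+f,\qquad f(\exp z)=\alpha(z).
$$
By the definition of $j$, we have $d(F_X\circ j)_e=X$. For a section $W$
with $W(e)=(w,w')$, we have $w'-w\in\Gs$ and
$$
\{F_X,\ell_{\hat W}\}(j(e))=\psi_K(x,w'-w)-\alpha(w'-w)=0.
$$
Since also $\rho(V)(e)=0$, the Hamiltonian vector field of $F_X$ vanishes
at $j(e)$. In particular, $dF_X$ annihilates the orbit directions there,
and so equals $\pr^*X$. Now if the Hamiltonian vector fields of two
functions vanish at a point, then the differential of their bracket there
depends only on their differentials. We may thus use the $F_X$ to compute
the linearization.

The bracket $\{F_{X_1},F_{X_2}\}$ is the sum of $\ell_{[V_1,V_2]^\wedge}$
and a function on $B$. Here $[V_1,V_2](e)=([x_1,x_2],[x_1,x_2])$, and the
linear part of the function on $B$ is
\begin{align*}
&\Omega(x_1,x_2,z)+\alpha_1(c_2z)-\alpha_2(c_1z)\\
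&\qquad+\alpha_2(c_1z+[z,x_1])-\alpha_1(c_2z+[z,x_2])\\
&=\bigl(\Omega(x_1,x_2,\cdot)+\ad^*_{x_1}\alpha_2
-\ad^*_{x_2}\alpha_1\bigr)(z).
\end{align*}
By \eqref{bracket}, $d(\{F_{X_1},F_{X_2}\}\circ j)_e=[X_1,X_2]$.
\end{proof}

We identify $Y$ with $G\times(\Gs^*\times\Gs^*)$ by $(\pr,\mu)$, and write
$f\otimes\kappa$ for the function $(f\circ\pr)(\kappa\circ\mu)$.

\section{Deformation quantization of $G$}

The squares with top $b$ form a principal $S$--bundle over $K$, through
$q\mapsto k'$, with the action $(k,b')\mapsto(k\sigma,\sigma^{-1}b')$.
The measures $d\lambda^b=dk'\,d\sigma$ form a left Haar system for
$(Q,\circ)$. Let $dq=db\,d\lambda^b$ and $\varrho=m_L/m_B$. Let
$r=\dim K+2n$ be the dimension of these fibers.

\begin{lem}\label{measure}
The measure $dq$ is invariant under vertical inversion, and
$\iota^*(dq)=m_B(b)\varrho(b')\,dq$.
\end{lem}

\begin{proof}
For $l=kb'$ we have $dl\,d\sigma=\varrho(b')^{-1}dk\,db'$, with a suitable
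normalization of $dl$. Indeed, both sides are $S$--invariant, and they
transform in the same way under $K\times B$. Hence
$$
dq=\varrho(b')^{-1}\,\delta_e(b'^{-1}k^{-1}bk')\,db\,dk\,dk'\,db',
$$
where the Dirac function of $L$ satisfies
$\delta_e(lw^{\pm1}l^{-1})=m_L(l)^{-1}\delta_e(w)$. Vertical inversion
sends $q$ to $(b',k^{-1},k'^{-1},b)$. It multiplies $dq$ by
$m_K(kk')m_L(k')^{-1}\varrho(b'b^{-1})$. This is $1$, by \eqref{modular}
and $kb'=bk'$. The same substitution for
$\iota q=(b^{-1},k',k,b'^{-1})$ gives the second formula.
\end{proof}

Fix $\hbar>0$. Let $E\to Q$ be the Hermitian line bundle associated with
$\CL$ and the character $e^{2\pi it/\hbar}$. We regard elements of $\CL$ as
unit vectors of $E$. Let $\CE=C_c^\infty(Q,E)$, with the vertical
convolution and involution:
$$
(xy)(q)=\int x(p)\circ y(p^{-1}\circ q)\,d\lambda^b(p),\qquad
x^*(q)=x(q^{-1})^*.
$$
By Lemma \ref{measure}, $\CE$ is a Hilbert algebra in $\CV=L^2(Q,E)$.
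It generates a $C^*$--algebra $\tilde A$ and a von Neumann algebra
$\tilde M$, with a normal semifinite faithful trace $T$ such that
$T(y^*x)=\langle x,y\rangle$. As usual, $\CE$ has a self-adjoint, norm
bounded approximate identity $(e_i)$ for the inductive limit topology.
Passing to the limit in $T(e_ize_i)$, we get
\begin{equation}\label{trace}
T(z)=\int_Bz(1_b)\,db<\infty\qquad
\text{if $z\in\CE$ is a positive operator.}
\end{equation}

Left translation by the bisections \eqref{bisect} gives commuting unitary
representations $u$ and $v$ of $\hat S$ on $\CV$, provided that we include
the factor $m_B(\sigma)^{-1/2}=m_K(\sigma)^{-1/2}$ in $v_\sigma$.
These operators are multipliers of $\CE$. By Lemma \ref{core}, $u$ is a
multiple of $\pi$, $v$ is a multiple of $\bar\pi$, and the corresponding
twisted group $C^*$--algebras are algebras of compact operators. Therefore
\begin{equation}\label{factor}
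\begin{gathered}
\CV=\CH\otimes\CV_0\otimes\bar\CH,\qquad
\tilde M=\mathcal B(\CH)\bar\otimes M_\hbar\bar\otimes\mathcal B(\bar\CH),\\
\tilde A=\mathcal K(\CH)\otimes A_\hbar\otimes\mathcal K(\bar\CH),\qquad
\hbar^rT=\tau\otimes\varphi_\hbar\otimes\tau,
\end{gathered}
\end{equation}
where $\tau=\hbar^n\Tr$. {\em This defines $M_\hbar$, $A_\hbar$ and the
trace $\varphi_\hbar$.} We regard the three factors as commuting
subalgebras of $\tilde M$.

Let $\tr=\tau\otimes\tau$. For $s=(\sigma,\sigma')$, put
$U_s=u_\sigma v_{\sigma'}$ and $\alpha_s=\Ad U_s$. By \eqref{orth},
\begin{equation}\label{average}
\int_{S\times S}\alpha_s(m)\,ds=\tr(m)\,1
\end{equation}
weakly, for every trace class operator $m$ on $\CH\otimes\bar\CH$.

We now let $\hbar$ vary, and recall the semiclassical calculus on a Lie
groupoid (compare \cite{La}, \cite{LR}). Choose an $\R$--equivariant
tubular neighborhood map $\Exp$ from $\mathsf A$ to $\CL$, preserving the
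top and with derivative the identity along $B$. Choose also a cutoff
function $\vartheta$ on $\mathsf A/\R\z$, equal to $1$ near the zero section.
For $f\in C_c^\infty(Y\times[0,1])$, put
$$
\check f(V,\hbar)=\int_{Y_b}f(\eta,\hbar)e^{-2\pi i\eta(V)}\,d\eta,
\qquad V\in\mathsf A_b,
$$
where $d\eta$ is dual to the density given by $\lambda^b$. Let
$\Op_\hbar(f)\in\CE$ be the section with values
$\hbar^{-r}\vartheta(V)\check f(V/\hbar,\hbar)\Exp(V)$.

A family $(x_\hbar)_{0<\hbar\le1}$ is {\em regular\/} if it differs from
some $\Op_\hbar(f)$ by a smooth family of sections, supported in a fixed
compact set, and $O(\hbar^\infty)$ with all derivatives. Its {\em symbol\/}
is $f(\cdot,0)$. A family in $\tilde A$ is {\em continuous\/} if it is a
norm limit of regular families, locally uniformly on $(0,1]$. It is {\em
negligible\/} if, in addition, both $\|x_\hbar\|$ and
$\|x_\hbar\|_2=(\hbar^rT(x_\hbar^*x_\hbar))^{1/2}$ are bounded by
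$C_N\hbar^N$ for every $N$. Let $\CP$ be the space of sums of a regular
and a negligible family.

The same definitions apply to the group $S\times S$, where we use the
exponential map. For $\kappa\in C_c^\infty(\Gs^*\times\Gs^*)$, possibly
depending smoothly on $\hbar$, put
$$
\kappa_\hbar=\int_{\Gs\times\Gs}\check\kappa(X)\,\vartheta(\hbar X)\,
\mathcal J(\hbar X)^{1/2}\,U_{\exp\hbar X}\,dX.
$$
Here $\mathcal J$ is the Jacobian of $\exp$, and $\vartheta$ is a product of
two even cutoff functions. If $\kappa$ is real, $\kappa_\hbar$ is
self-adjoint. If $\kappa\ne0$, then $\kappa_\hbar\ne0$, since
$\check\kappa$ is analytic.

\begin{lem}\label{calculus}
Let $x,x'\in\CP$ have symbols $f,f'$.
\begin{enumerate}
\item The families $x^*$, $xx'$, $(2\pi i/\hbar)[x,x']$, $\alpha_s(x)$ and
$\kappa_\hbar x$ belong to $\CP$, with symbols $\bar f$, $ff'$,
$\{f,f'\}$, $f\circ s^{-1}$ and $(\kappa\circ\mu)f$. They are regular if
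$x,x'$ are, with smooth dependence on $s$.
\item The functions $\|x_\hbar\|$ and $\|\kappa_\hbar\|$ are continuous,
with limits $\|f\|_\infty$ and $\|\kappa\|_\infty$ at $0$. Also
$\|x_\hbar\|_2^2\to\int_Y|f|^2\,d\eta\,db$.
\item Modulo $O(\hbar^\infty)$, we have
$\kappa_\hbar\kappa'_\hbar=\kappa''_\hbar$ for an $\hbar$--dependent
$\kappa''$ supported in $\supp\kappa\cap\supp\kappa'$. If $\kappa'=1$ near
$\supp\kappa$, then $\kappa''=\kappa$. Moreover, modulo $O(\hbar^\infty)$
and locally uniformly in $s$,
$$
\alpha_s(\kappa_\hbar)=(\kappa\circ s^{-1})_\hbar,\qquad
\tr(\kappa_\hbar\kappa'_\hbar)=\int\kappa\kappa'\,d\mu=\int\kappa''\,d\mu.
$$
The operator identities hold in the operator and Hilbert--Schmidt norms.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the variable $V/\hbar$, and after removing the factor $\hbar^{-r}$,
a regular family is a Schwartz function depending smoothly on
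$\hbar\in[0,1]$. So it is bounded in the groupoid $L^1$--norm, hence in
operator norm, and the listed operations preserve negligibility. The
operations are given by smooth maps of $\CL$ which preserve the units.
After rescaling they are therefore smooth up to $\hbar=0$, including the
phases. By Taylor's formula, each coefficient in $\hbar$ is a finite sum of
terms built from derivatives, multiplication by polynomials, and fiberwise
convolution. After Fourier transform these are differential or
bidifferential expressions in the symbols (followed by the action of $s$,
in the case of $\alpha_s$). Borel's lemma sums the series without enlarging
the support. The leading terms are the stated ones. In the commutator, the
term of order $\hbar$ comes from the skew part of the second order term of
the product in $\CL$, which is the bracket of $\mathsf A$; this is the
calculation in \cite{La}, \cite{LR}. Our constant is fixed by the fact that
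$e^{2\pi i\ell_V}$ corresponds to the bisection $\exp\hbar V$.

(2) We use the following theorem \cite[\S5]{LR}: for a continuous field of
amenable Lie groupoids, the $C^*$--norms of the restrictions of a compactly
supported continuous function vary continuously. Passing to circle
extensions, it applies to twisted algebras too. The tangent groupoid of $Q$
is a field with fiber $Q$ at $\hbar>0$ and $\mathsf A/\R\z$ at $0$. Its
twisted algebra at $0$ is $C_0(Y)$. Regular families are uniform
$L^1$--limits of compactly supported sections on it.

If $K$ is not amenable, choose a closed, amenable, cocompact subgroup $P$.
Let $Q$ act on the compact space $(K/P)^2$ through $(k,k')$, and pull
sections back to the action groupoid. This does not change the regular
representations, hence does not change our norms. Since $Q$ is equivalent to
$(K\times K)\ltimes L$, the action groupoid is equivalent to
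$(P\times P)\ltimes L$, which is amenable. So the theorem applies in all
cases. It also applies to the solvable group $S\times S$. The limit of
$\|x_\hbar\|_2$ is Plancherel's formula.

(3) The statements on products follow as in (1). Since $\mathcal J$ and
$dX$ are $\Ad$--invariant, conjugation changes only the cutoff, apart from
the affine action on $\kappa$. By \eqref{orth},
$\tr(\kappa_\hbar\kappa'_\hbar)$ is $\hbar^{4n}$ times the value at $e$ of
the convolution kernel of the product. This value can be computed either
from $\kappa''$, or as an integral in which the two factors
$\mathcal J^{-1/2}$ in the kernels cancel the Jacobian. The cutoffs
contribute $O(\hbar^\infty)$.
\end{proof}

Let us identify the measure on $Y$. Choose a complement $\Gw$ of $\Gs$ in
$\Gk$. Let $\mathsf W_b\subseteq\mathsf A_b$ consist of the elements with
$x,x'\in\Gw$; then $x'$ identifies $\mathsf W_b/\R\z$ with $\Gw$. We have
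\begin{equation}\label{linear}
\mathsf A_b=\Gs^L\oplus\mathsf W_b\oplus\Gs^R,\qquad
Y_b=\Gs^*\times Y_b^0\times\Gs^*,
\end{equation}
and $d\eta=d\mu_L\,d\eta^0\,d\mu_R$. By \eqref{transl}, $dg=db\,d\eta^0$
is a left Haar measure on $G$. We use this normalization. The density
$db\,d\eta$ is $(S\times S)$--invariant, by Lemma \ref{calculus} and the
invariance of $T$. It agrees with $dg\,d\mu$ at the points of $Y^0$. Hence
$db\,d\eta=dg\,d\mu$ everywhere, in the coordinates $(\pr,\mu)$.

\begin{defn}
Let $\CS$ be the space of families $a_\hbar\in A_\hbar$, with
$a_0\in C_c^\infty(G)$, such that for each
$\kappa\in C_c^\infty(\Gs^*\times\Gs^*)$ the family $\kappa_\hbar a_\hbar$
belongs to $\CP$ and has symbol $a_0\otimes\kappa$.
\end{defn}

The main point is that $\CS$ has enough elements.

\begin{prop}\label{slices}
Let $x$ be regular with symbol $f$, and let
$\kappa'\in C_c^\infty(\Gs^*\times\Gs^*)$ be real. Then the partial traces
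$$
a_\hbar=(\tau\otimes\id\otimes\tau)(\kappa'_\hbar x_\hbar\kappa'_\hbar),
\qquad a_0(g)=\int f(g,\mu)\kappa'(\mu)^2\,d\mu
$$
form an element of $\CS$.
\end{prop}

\begin{proof}
Since $\kappa'_\hbar$ is Hilbert--Schmidt, $a_\hbar$ is a slice of
$x_\hbar$, and lies in $A_\hbar$. We may take $\kappa$ real. By
\eqref{average},
$$
a_\hbar\kappa_\hbar=\int_{S\times S}
\alpha_s(\kappa'_\hbar x_\hbar\kappa'_\hbar)\,\kappa_\hbar\,ds.
$$
The set of $s$ such that $s\cdot\supp\kappa'$ meets $\supp\kappa$ is
compact. Choose $\zeta\in C_c^\infty(S\times S)$, $0\le\zeta\le1$, equal to
$1$ on this set. The integral against $\zeta(s)\,ds$ is a regular family
with symbol $a_0\otimes\kappa$. We have to show that the integral $R_\hbar$
against $(1-\zeta(s))\,ds$ is negligible.

Put
$$
\varepsilon_\hbar^2=\int(1-\zeta(s))\,
\tr\bigl(\alpha_s(\kappa_\hbar'^{\,2})\kappa_\hbar^2\bigr)\,ds.
$$
The integrand is nonnegative. The integral against $ds$ is
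$\tr(\kappa_\hbar'^{\,2})\tr(\kappa_\hbar^2)$, by \eqref{average}. Let
$p',p$ be the $\hbar$--dependent symbols of $\kappa_\hbar'^{\,2}$ and
$\kappa_\hbar^2$. By Lemmas \ref{calculus}(3) and \ref{core}(1), the
integral against $\zeta(s)\,ds$ is, modulo $O(\hbar^\infty)$,
$$
\iint p'(s^{-1}\mu)p(\mu)\,d\mu\,ds=\int p'\,d\mu\int p\,d\mu
=\tr(\kappa_\hbar'^{\,2})\tr(\kappa_\hbar^2).
$$
Hence $\varepsilon_\hbar=O(\hbar^\infty)$. The operator norm is dominated
by the Hilbert--Schmidt norm, so
$$
\int(1-\zeta(s))\|\alpha_s(\kappa'_\hbar)\kappa_\hbar\|^2\,ds
\le\hbar^{-2n}\varepsilon_\hbar^2.
$$
Also $\int\|\alpha_s(\kappa'_\hbar)\xi\|^2ds
=\tr(\kappa_\hbar'^{\,2})\|\xi\|^2$ for $\xi\in\CV$. Apply the
Cauchy--Schwarz inequality to $\langle R_\hbar\xi',\xi\rangle$ and to
$T(\xi^*R_\hbar)$. We obtain
$$
\|R_\hbar\|\le\hbar^{-n}\varepsilon_\hbar
\tr(\kappa_\hbar'^{\,2})^{1/2}\|x_\hbar\|,
$$
and the same inequality with $\|\ \|_2$ on both sides. Finally,
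$\varepsilon_\hbar$ is continuous in $\hbar>0$, and decreases to $0$ as
$\zeta$ increases to $1$. By Dini's theorem the convergence is locally
uniform. So $R$ is a continuous family.
\end{proof}

\begin{theorem}\label{deform}
The space $\CS$ is a ${}^*$--algebra satisfying {\rm(Q1), (Q2), (Q3)}.
\end{theorem}

\begin{proof}
By \eqref{factor},
$$
\|\kappa_\hbar a_\hbar\|=\|\kappa_\hbar\|\,\|a_\hbar\|,\qquad
\|\kappa_\hbar a_\hbar\|_2^2=\tr(\kappa_\hbar^*\kappa_\hbar)\,
\varphi_\hbar(a_\hbar^*a_\hbar).
$$
So Lemma \ref{calculus} gives the continuity of $\|a_\hbar\|$ and (Q3).
In Proposition \ref{slices}, both the symbol $f$ and the value of $x$ in
$\CE$ at a given $\hbar>0$ are arbitrary. This gives the rest of (Q1).

Multiplication by $a\in\CS$ preserves continuous families. Indeed, for
fixed $\hbar_0$, the operators $\kappa_{\hbar_0}$ include an approximate
identity for $\tilde A$. So a continuous family $z$ is approximated near
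$\hbar_0$ by families $\kappa_\hbar z_\hbar$, and
$(\kappa_\hbar a_\hbar)z_\hbar$ is continuous. Since $a$ is bounded, it also
preserves negligible families.

Given $\kappa$, choose $\kappa'=1$ near $\supp\kappa$. Modulo negligible
families, we then have
$$
\kappa_\hbar aa'=(\kappa'_\hbar a)(\kappa_\hbar a'),\qquad
\kappa_\hbar[a,a']=\kappa_\hbar[\kappa'_\hbar a,\kappa'_\hbar a'].
$$
The first formula shows that $\CS$ is an algebra. It is clearly closed
under adjoints. The second gives (Q2), since by Proposition
\ref{classical} we have
$(\kappa\circ\mu)\{a_0\otimes\kappa',a_0'\otimes\kappa'\}
=\{a_0,a_0'\}\otimes\kappa$.
\end{proof}

\section{Comultiplication}

In this section and the next, $\hbar$ is fixed and is dropped from the
notation. We now use the horizontal product.

Let $Q^{(2)}$ be the space of horizontally composable pairs $(q_1,q_2)$.
It is a groupoid under $\circ$. If $k$ is the common side, put
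$w(q_1,q_2)=m_K(k)^{-1/2}$; this is a character of the groupoid. The
factorizations $q=q_1\bullet q_2$ of a given square form a principal
$S$--bundle over $B$, through the top $b_1$ of $q_1$. They carry the
measure $db_1\,d\sigma$. The resulting measure on $Q^{(2)}$ is
$$
dq^{(2)}=dq\,db_1\,d\sigma=dq_1\,dq_2/dk.
$$
Vertical inversion preserves $dq_1$ and $dq_2$, and multiplies $dk$ by
$m_K(k)$. Hence {\em it preserves $w\,dq^{(2)}$}. Define the horizontal
convolution on $\CE$ by
$$
(y_1\star y_2)(q)=\int_{q=q_1\bullet q_2}y_1(q_1)\bullet y_2(q_2)\,
w(q_1,q_2)\,db_1\,d\sigma.
$$
It is associative, by the left invariance of $db$.

The operators $v_\sigma\otimes u_\sigma$ depend only on $\sigma\in S$. They
cover a free and proper action of $S$ on $Q\times Q$, because $S$ is closed
in $K\times B$. For a smooth, compactly supported section $F$ of the
exterior product of $E$ with itself, put
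$\Av F=\int_S(v_\sigma\otimes u_\sigma)F\,d\sigma$. These are exactly the
invariant smooth sections with support compact modulo $S$. Give them the
inner product $\langle\Av F,\Av F'\rangle=\int_{Q\times Q}\langle\Av F,F'\rangle$,
and call the completion $\CV\boxtimes\CV$. For
$\xi_1\boxtimes\xi_2=\Av(\xi_1\otimes\xi_2)$ we have
$$
\langle\xi_1\boxtimes\xi_2,\xi_1'\boxtimes\xi_2'\rangle
=\int_S\langle v_\sigma\xi_1,\xi_1'\rangle
\langle u_\sigma\xi_2,\xi_2'\rangle\,d\sigma.
$$
By \eqref{orth}, we may therefore identify
\begin{equation}\label{fusion}
\CV\boxtimes\CV=\CH\otimes\CV_0\otimes\CV_0\otimes\bar\CH.
\end{equation}
Here $\xi_1\boxtimes\xi_2$ becomes $\hbar^{n/2}$ times the contraction of
$\xi_1\otimes\xi_2$ in the two middle factors $\bar\CH\otimes\CH$.
In particular, $\boxtimes$ extends to a bounded bilinear map on
$\CV\times\CV$.

For $x\in\CE$ and an invariant section $\zeta$, define
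$$
(\tilde\Delta(x)\zeta)(p_1,p_2)=\int w(q_1,q_2)\,x(q)\circ
\zeta(q_1^{-1}\circ p_1,q_2^{-1}\circ p_2)\,d\lambda^{b_1b_2}(q).
$$
Here $b_i$ is the top of $p_i$, and $q=q_1\bullet q_2$ is any factorization
with these tops. We identify $E_q$ with $E_{q_1}\otimes E_{q_2}$ by
$\bullet$. Two factorizations differ by vertical composition with a pair
$(1\bullet\iota(c),c\bullet1)$. Together with its weight $w$, this pair
acts as $v_\sigma\otimes u_\sigma$. So the integrand does not depend on the
factorization, and $\tilde\Delta(x)\zeta$ is again invariant. Its support
is compact modulo $S$.

\begin{theorem}\label{comult}
The map $\tilde\Delta$ extends to a normal unital representation of
$\tilde M$. Under \eqref{factor} and \eqref{fusion}, it has the form
$\id\otimes\Delta\otimes\id$, where $\Delta:M\to M\bar\otimes M$ is a
coassociative, normal, unital ${}^*$--homomorphism.
\end{theorem}

\begin{proof}
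The interchange law and the invariance of $\lambda$ show that
$\tilde\Delta$ is multiplicative. View $F$ as a function of the two tops,
with values in sections over the corresponding fibers. Combining the
integral over $q$ with the average over $S$, we get
$$
\langle\tilde\Delta(x)\Av F,\Av F'\rangle=\int_{Q^{(2)}}\bigl\langle
x(q_1\bullet q_2)\circ F(b_1',b_2'),F'(b_1,b_2)\bigr\rangle\,w\,dq^{(2)}.
$$
Since $w\,dq^{(2)}$ is invariant under inversion, $\tilde\Delta$ preserves
adjoints. For elementary tensors the formula reads
\begin{equation}\label{coeff}
\bigl\langle\tilde\Delta(x)(\xi_1\boxtimes\xi_2),\xi_1'\boxtimes\xi_2'
\bigr\rangle=\langle x,y_1\star y_2\rangle,\qquad y_i=\xi_i'\xi_i^*.
\end{equation}

For any $\zeta=\Av F$, the same formula shows that
$\langle\tilde\Delta(x)\zeta,\zeta\rangle=\langle x,y\rangle$ for some
$y\in\CE$. This functional is positive, so $y$ is a positive operator. By
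\eqref{trace}, the functional is normal, with norm
$T(y)=\lim\langle\tilde\Delta(e_i)\zeta,\zeta\rangle=\|\zeta\|^2$. Thus
$\|\tilde\Delta(x)\zeta\|\le\|x\|\|\zeta\|$, and $\tilde\Delta$ extends to a
normal unital representation.

Its range commutes with right convolution in each of the two variables.
Right convolutions generate $\tilde M'=1\otimes M'\otimes1$. Moreover,
$\tilde\Delta(u_\sigma)=u_\sigma\otimes1$ and
$\tilde\Delta(v_\sigma)=1\otimes v_\sigma$. Hence
$\tilde\Delta=\id\otimes\Delta\otimes\id$, with
$\Delta(M)\subseteq M\bar\otimes M$.

The left side of \eqref{coeff} now defines a bounded bilinear product
$\circledast$ on the predual $\tilde M_*$. On product functionals it is
\begin{equation}\label{predual}
\begin{split}
(m_1&\otimes\omega_1\otimes n_1)\circledast(m_2\otimes\omega_2\otimes n_2)\\
&=\Bigl(\int_Sn_1(\bar\pi(\sigma))m_2(\pi(\sigma))\,d\sigma\Bigr)\,
m_1\otimes(\omega_1\otimes\omega_2)\Delta\otimes n_2.
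\end{split}
\end{equation}
Identify $y\in\CE\cap L^1(T)$ with the functional $\langle\cdot,y\rangle$.
By \eqref{coeff}, $\circledast$ agrees with $\star$ on vertical products.
It then agrees with $\star$ on all of $\CE\cap L^1(T)$, because $e_iy\to y$
both in $L^1(T)$ and in the inductive limit topology. So this dense
subspace is closed under $\star$, and $\circledast$ is associative. By
\eqref{predual}, $\Delta$ is coassociative.
\end{proof}

\section{Haar weights}

For $\xi\in\CV$, let $l_\xi:\CV\to\CV\boxtimes\CV$ be the bounded operator
$\xi_2\mapsto\xi\boxtimes\xi_2$. Let $x,\xi,\xi'\in\CE$ and $y=\xi'\xi^*$.
By \eqref{coeff}, the operator $l_{\xi'}^*\tilde\Delta(x)l_\xi$ is the
element $z\in\CE$ given by
\begin{equation}\label{slice}
z(q_2)=\int\overline{y(q_1)}\,x(q_1\bullet q_2)\,w(q_1,q_2)\,db_1\,d\sigma.
\end{equation}
The integral is over the squares $q_1$ whose right side is the left side of
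$q_2$, and the factor $E_{q_1}$ is contracted.

\begin{prop}\label{left}
The trace $\varphi$ is left invariant.
\end{prop}

\begin{proof}
Take $x=c^*c$ with $c\in\CE$, and $\xi'=\xi$. Then $z\ge0$, so $T(z)$ is
given by \eqref{trace}. When $q_2=1_{b_2}$, we have $w=1$ and
$q_1=(b_1,\sigma,e,\sigma^{-1}b_1)$. These are the squares of the first
bisection in \eqref{bisect}. Integrate first over $b_2$, using left
invariance, and then over $b_1$. The result is
$$
T\bigl(l_\xi^*\tilde\Delta(x)l_\xi\bigr)
=\int_ST(u_\sigma^*x)\langle u_\sigma\xi,\xi\rangle\,d\sigma.
$$
Let $\rho_x$ be the positive operator on $\CH$ such that
$T(mx)=\Tr(m\rho_x)$ for $m\in\mathcal B(\CH)$. By \eqref{orth},
\begin{equation}\label{inv}
T\bigl(l_\xi^*\tilde\Delta(c^*c)l_\xi\bigr)
=\hbar^n\langle\rho_{c^*c}\,\xi,\xi\rangle
\le\hbar^nT(c^*c)\|\xi\|^2.
\end{equation}

This extends to all $\xi\in\CV$ and all $c\in\tilde M$ with
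$T(c^*c)<\infty$. To see it, approximate $\xi$ in norm by $\xi_i\in\CE$.
Approximate $c$, strongly and in $L^2(T)$, by a bounded sequence
$c_i\in\CE$. The operators $R_i=\tilde\Delta(c_i)l_{\xi_i}$ converge
strongly and boundedly. By \eqref{inv} and bilinearity, they form a Cauchy
sequence for the seminorm $T(R^*R)^{1/2}$. This seminorm is lower
semicontinuous, so they converge for it to the same limit.

Let $p$ be the projection onto a unit vector $\epsilon\in\CH$. Take
$c=p\otimes a\otimes\bar p$ with $\varphi(a^*a)<\infty$, and
$\xi=\epsilon\otimes\zeta\otimes\bar\epsilon$. Then \eqref{inv} becomes
$$
\varphi\bigl((\omega_\zeta\otimes\id)\Delta(a^*a)\bigr)
=\|\zeta\|^2\varphi(a^*a).
$$
Every positive normal functional on $M$ is a sum of vector functionals
$\omega_\zeta$, so the proof is complete.
\end{proof}

\begin{prop}\label{flip}
There is a conjugate linear ${}^*$--automorphism $\theta_0$ of $M$ with
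$\Delta\theta_0=(\theta_0\otimes\theta_0)\Delta^{\operatorname{op}}$.
Consequently $\varphi'=\varphi\circ\theta_0$ is a right invariant trace.
\end{prop}

\begin{proof}
Horizontal inversion is an automorphism of $(\CL,\circ)$ which reverses the
center. So it gives conjugate linear maps $\iota:E_{\iota q}\to E_q$. Put
$$
(\theta x)(q)=\varrho(bb')^{1/2}\,\iota\bigl(x(\iota q)\bigr).
$$
By Lemma \ref{measure}, $\iota$ multiplies the Haar system by
$\varrho(b')$. So $\theta$ is an involutive, conjugate linear
${}^*$--automorphism of $\CE$. The function $e^\chi(b)=e^\chi(b')$ is a
central multiplier of $\CE$. By the same lemma and \eqref{modular},
$\xi\mapsto e^{\chi/2}\theta\xi$ is antiunitary. It implements $\theta$,
which thus extends to $\tilde M$.

We have $\theta(u_\sigma)=v_\sigma$. So $\theta$ interchanges the outer
factors in \eqref{factor}, and restricts to a map $\theta_0$ of $M$.
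On the predual it acts by $y\mapsto e^\chi\theta y$. This map reverses
$\star$. Indeed, $\iota$ reverses $\bullet$ and preserves $w\,db_1\,d\sigma$,
while multiplication by a character of the top or of the bottom is an
automorphism of $\star$. The assertion now follows from \eqref{predual}.
\end{proof}

\begin{theorem}\label{kac}
The pair $(M,\Delta)$ is a locally compact quantum group with tracial Haar
weights $\varphi$ and $\varphi'$. Its reduced $C^*$--algebra is $A$.
\end{theorem}

\begin{proof}
Theorem \ref{comult} and Propositions \ref{left} and \ref{flip} verify the
definition in \cite{KV}. The reduced $C^*$--algebra is the closed span of
the slices $(\varphi'\otimes\id)((c^*\otimes1)\Delta(a))$ of the right
multiplicative unitary operator. These are continuous in $a$ and $c$ for
the norm of $L^2(\varphi')$. So it is the closed span of the elements
$(\omega\otimes\id)\Delta(a)$, where $\omega\in M_*$ and $a$ runs over any
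subset of $M\cap L^2(\varphi')$ which is total in $L^2(\varphi')$. Since
$\theta\CE=\CE$, the slices of $\CE$ by vector functionals on the outer
factors form such a subset.

It thus suffices to show that the operators
$l_{\xi'}^*\tilde\Delta(x)l_\xi$, with $x,\xi,\xi'\in\CE$, span a dense
subspace of $\tilde A$. They lie in $\CE$, by \eqref{slice}. The products
$y=\xi'\xi^*$ are total in $\CE$ for the inductive limit topology. When $y$
runs through an approximate identity concentrated near the horizontal
units, \eqref{slice} tends to $x$ in that topology, hence in norm.
\end{proof}

\begin{rem}
If $\Gh$ is solvable, the counit is bounded on $A$, as in \cite{K1}.
Indeed, the horizontal units form a copy of $K$ in the isotropy group of
$(\CL,\circ)$ at $e$. Inducing its trivial character gives a representation
on sections over $S$. It extends to $\tilde A$, since $K$ is amenable.
In it, $u$ and $v$ are the twisted left and right regular representations,
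which together act irreducibly. So $A$ acts by a character, and the quantum
group is coamenable \cite{BT}.
\end{rem}

\section{The multiplicative unitary operators. Examples}

\begin{theorem}\label{limit}
Condition {\rm(Q4)} holds.
\end{theorem}

\begin{proof}
For $x,\xi_i,\xi_i'\in\CP$, put
$$
I_\hbar=\hbar^{2r-2n}\bigl\langle\tilde\Delta(x)(\xi_1\boxtimes\xi_2),
\xi_1'\boxtimes\xi_2'\bigr\rangle.
$$
By \eqref{fusion}, $|I_\hbar|\le\|x\|\prod_i\|\xi_i\|_2\|\xi_i'\|_2$.
So in computing the limit we may assume that all five families are
regular. Let $f$ and $f_i$ be the symbols of $x$ and $\xi_i'\xi_i^*$.
The fibers of $Q^{(2)}$ over $B\times B$ have dimension $r+2n$. Rescaling
them in \eqref{coeff}, we get by dominated convergence
$$
\lim_{\hbar\to0}I_\hbar=\iint db_1\,db_2\int\check f(V_1\bullet V_2)\,
\overline{\check f_1(V_1)\check f_2(V_2)}.
$$
The inner integral is over composable pairs modulo the center.

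In the splitting \eqref{linear}, such a pair is $V_1=(x,W_1,x')$,
$V_2=(x',W_2,x'')$, with product $(x,W_1\bullet W_2,x'')$. The measure is
$dx\,dx'\,dx''\,dW_2$, and $W_2$ determines $W_1$ modulo $\z$. Fourier
inversion in these four variables gives
$$
\lim_{\hbar\to0}I_\hbar=\int_\CM f(\eta)\,
\overline{f_1(\eta_1)f_2(\eta_2)}\,d\nu,
$$
where, in the coordinates \eqref{linear},
$$
d\nu=d\mu_L(\eta_1)\,d\mu_R(\eta_1)\,d\mu_R(\eta_2)\,dg_1\,dg_2.
$$
Now $I_\hbar$ is unchanged when we apply $\alpha_{(s,s'')}$ to $x$,
$\alpha_{(s,s')}$ to $\xi_1,\xi_1'$, and $\alpha_{(s',s'')}$ to
$\xi_2,\xi_2'$. So $\nu$ is $S^3$--invariant. The two systems of
coordinates agree on $Y^0$. Hence the same formula for $\nu$ holds with
$g_i=\pr(\eta_i)$. By Proposition \ref{classical}, $\pr(\eta)=g_1g_2$ on
$\CM$.

Take $\kappa=\kappa^0\otimes\kappa^0$, where $\kappa^0\in C_c^\infty(\Gs^*)$
is even, nonnegative and nonzero. For $a,a_i,c_i\in\CS$, let
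$x=\kappa_\hbar a$, $\xi_i=\kappa_\hbar a_i$ and $\xi_i'=\kappa_\hbar c_i$.
We have just shown that
$$
\lim_{\hbar\to0}I_\hbar=C\iint a_0(g_1g_2)\,(a_1c_1^*)_0(g_1)\,
(a_2c_2^*)_0(g_2)\,dg_1\,dg_2,
$$
with $C=\bigl(\int(\kappa^0)^3\bigr)^2\int(\kappa^0)^4>0$. On the other
hand, write $\kappa_\hbar=m\otimes m'$. By \eqref{predual},
$$
I_\hbar=C_\hbar\,(\varphi_\hbar\otimes\varphi_\hbar)
\bigl((c_1\otimes c_2)^*\Delta_\hbar(a)(a_1\otimes a_2)\bigr),
$$
where
$$
C_\hbar=\tau(m^3)\,\tau(m'^3)\,\hbar^{-2n}\int_S
\tau(m'^2\bar\pi(\sigma))\,\tau(m^2\pi(\sigma))\,d\sigma.
$$
The function $\tau(m^2\pi(\sigma))$ is $\hbar^{2n}$ times the convolution
kernel of $m^2$ at $\sigma^{-1}$, and similarly for $m'$. So the
substitution $\sigma=\exp\hbar X$ and Plancherel's formula give
$C_\hbar\to C$. This proves (Q4) with $a_1\otimes a_2$ in place of
$a_1\otimes1$.

Finally, choose $a_2$ with $(a_2)_0=1$ on the support of $(c_2)_0$. By the
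trace property, the effect of $a_2$ is to replace $c_2$ by $c_2a_2^*$.
The difference tends to $0$ in $L^2(\varphi_\hbar)$, by (Q3). The
$L^2$--norm of $\Delta_\hbar(a)(a_1\otimes1)$ stays bounded, by left
invariance. So $a_2$ may be removed.
\end{proof}

Proposition \ref{ideal} and Theorems \ref{deform}, \ref{kac} and
\ref{limit} prove (c)$\Rightarrow$(a). This completes the proof of Theorem
\ref{main}.

\begin{cor}
The Poisson--Lie group $G$ has a tracial quantization in each of the
following cases.
\begin{enumerate}
\item Both $\Gh$ and $\Gg$ are unimodular, and one of them is completely
solvable. In particular, this holds if both are nilpotent.
\item The Lie algebra $\Gg$ is arbitrary, and the Poisson structure comes
from a triangular $r$--matrix whose support $\Gs\subseteq\Gg$ is unimodular
and satisfies $\tr\ad_\Gg|_\Gs=0$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $\chi=0$, and Lemma \ref{chi} gives (c). In case (2),
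$\Gd\cong\Gg\ltimes\Gg^*$ has the Lagrangian ideal $\Gg^*$, with $\Gk=\Gs$
and $\Gb=\Gl=\Gg$. Then $\tr\ad_\Gh=2\tr\ad_\Gs-\tr\ad_\Gg=0$. Since $\chi$
vanishes on $\Gs$, it lies in this ideal, where it is $\Gg$--invariant.
So $\chi$ is central.
\end{proof}

\begin{ex}\label{split}
Suppose that $\Gh$ is completely solvable, that (c) holds, and that
$\Ga=(\Ga\cap\Gh)\oplus(\Ga\cap\Gg)$. Then $S$ is trivial, $Y=G$,
$Q=B\times K$ and $\tilde A=A_\hbar$. The exponential map of $K$ is a
diffeomorphism, so $\Exp$ can be chosen globally and the cutoff can be
omitted. Then $\Op_\hbar$ is a bijection onto $\CE$ from the space of
functions $f$ such that $\check f$ is smooth and compactly supported modulo
$\z$. The proof of Lemma \ref{calculus} applies to these functions.
Transporting the product, the involution and the norm, we get a strict
deformation quantization on a fixed function space, in the original sense
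of \cite{R1}.

The Lie bialgebra of \cite{K1} is of this kind. In the notation used there,
we take $\Ga=\operatorname{span}(\mathbf z,\mathbf{p_i},\mathbf{q_i})$, so
that $K=H/Z$ and $B=\R$. The extended Heisenberg Lie bialgebra in the
appendix to section 3 of \cite{K1} is completely solvable and satisfies
(c), so Theorem \ref{main} covers it as well.
\end{ex}

\begin{ex}
Condition (c) can fail even for the Heisenberg Lie algebra $[x,y]=z$. The
formulas
$$
\delta x=x\wedge y,\qquad\delta y=0,\qquad\delta z=z\wedge y
$$
define a Lie bialgebra with $[\ ,\ ](\delta x)=2z$. Its dual group has no
tracial quantization. Our theorem says nothing about quantum groups which
are not of Kac type, such as many of those in \cite{VV}.
\end{ex}

\begin{ex}\label{open}
Condition (c) alone does not give a Lagrangian ideal. Let
$\mathfrak t=\R^2$, with basis $\tau_1,\tau_2$, act by rotations on
$N=\C^4$. Here the coordinate $w_{ab}$ ($a,b=1,2$) has weight $(a,b)$. Give
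$N$ the form $|w_{11}|^2+|w_{22}|^2-|w_{12}|^2-|w_{21}|^2$. Let
$\Gd=\mathfrak t\oplus N\oplus\mathfrak t^*$, with $\mathfrak t^*$ central
and $[w,w'](t)=\langle tw,w'\rangle$. Then
\begin{align*}
\Gh&=\R\tau_1\oplus\{w_{11}=w_{12},\ w_{21}=w_{22}\}\oplus\R\tau_2^*,\\
\Gg&=\R\tau_2\oplus\{w_{11}=w_{21},\ w_{22}=-w_{12}\}\oplus\R\tau_1^*
\end{align*}
are complementary Lagrangian subalgebras, and both are unimodular. If $\Ga$
were a Lagrangian ideal, then $\Gd/\Ga\cong\Ga^*$, and each self-dual
composition factor of $\Gd$ would have even multiplicity. But the plane
of $w_{11}$ occurs only once. Our construction does not apply here, and we
leave open whether this Lie bialgebra has a tracial quantization.
\end{ex}

\end{document}
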